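\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\mfx}{\mathfrak{X}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\lHom}{\mathcal{H}om}
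\newcommand{\lEnd}{\mathcal{E}nd}

\title{A Short Proof of the Wallcrossing Formula for ADHM Invariants of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wallcrossing formula of Chuang, Diaconescu and Pan for ADHM invariants of curves is
reproved without gauge theory, virtual indecomposables or combinatorial identities.
Commutators of stack functions are computed from a circle action on an explicit algebraic
critical locus, and Joyce's no-poles theorem is replaced by a short induction on the rank.
The argument treats the wall at the origin together with the other walls, and includes the
vanishing in positive genus.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Fix a smooth complex projective curve $X$ of genus $g$, an ample line bundle $\CO_X(1)$, and
line bundles $M_1,M_2$ with an isomorphism $M_1\otimes M_2\simeq K_X^{-1}$. An \emph{ADHM
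quiver sheaf} $\CE$ consists of a coherent sheaf $E$, a finite dimensional vector space $V$,
and maps
\[
\Phi_i:E\otimes M_i\to E\quad (i=1,2),\qquad
\phi:E\otimes M_1\otimes M_2\to V\otimes\CO_X,\qquad
\psi:V\otimes \CO_X\to E
\]
such that
\begin{equation}\label{eq:adhm}
[\Phi_1,\Phi_2]+\psi\phi=0 .
\end{equation}
These objects form an abelian category. The \emph{type} of $\CE$ is $(\alpha,v)$, where
$\alpha=(r,e)$ records the rank and degree of $E$, and $v=\dim V$. Objects with $V=0$ are
called Higgs sheaves, and objects with $V=\IC$ are called ADHM sheaves. Put
\[
n(\alpha)=\chi(E)=e-r(g-1),\qquad \mu(\alpha)=\frac er,\qquad
\mu_\delta(\alpha)=\frac{e+\delta}{r}\quad(\delta\in\IR).
\]
The invariants studied here were constructed by Diaconescu \cite{D}, as follows.
\begin{itemize}
\item An ADHM sheaf of type $\alpha$, with $r\geq1$, is $\delta$-semistable if every
subobject, of type $(r',e',v')$ say, satisfies
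\begin{equation}\label{eq:stab}
e'+\delta v'\leq r'\mu_\delta(\alpha)
\end{equation}
\cite[Sect.~3.2]{D}. This is an open and bounded condition, as is slope semistability of
Higgs sheaves. We call $\delta$ \emph{critical} of type $\alpha$ if $\delta=0$ or
$r'\mu_\delta(\alpha)\in\IZ$ for some integer $0<r'<r$. Semistability can change, or differ
from stability, only at critical values.
\item For noncritical $\delta$ the semistable ADHM sheaves have a quasi-projective fine moduli
scheme $\sM_\delta(\alpha)$. The torus $\bS=\IC^\times$ acts on it by
$(\Phi_1,\Phi_2)\mapsto(t^{-1}\Phi_1,t\Phi_2)$, and it carries an $\bS$-equivariant symmetric
obstruction theory. The fixed locus $F$ is projective, and its induced obstruction theory is
symmetric \cite[Thms.~1.2, 1.4, 1.5, Cor.~1.7]{D}. Negative $\delta$ are reduced to positive
ones by duality \cite[Lemm.~2.3]{D}.
\item The ADHM invariant is $A^\bS_\delta(\alpha)=\int_{[F]^{vir}}e_\bS(N^{vir})^{-1}$
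\cite[Def.~1.8]{D}.
\end{itemize}

Chuang, Diaconescu and Pan \cite{CDP} determined how $A_\delta^\bS(\alpha)$ depends on
$\delta$. Their proof, extended to other quivers by Kim and Lee \cite{KL}, has three layers.
The first is an identity of stack functions, found by inverting Harder--Narasimhan relations
and summing Bell polynomials. The second is Joyce's no-poles theorem \cite[Thm.~8.7]{J3},
which rests on his theory of virtual indecomposables \cite{Jm,J2}. The third is the Lie
algebra morphism of Joyce and Song \cite{JS}, which rests on Behrend function identities
obtained in \cite[Sect.~7]{D} by gauge theory.

The first layer is known to reduce to a single conjugation; see Bridgeland \cite{Br2} and
Mozgovoy \cite{Mo}. To our knowledge this gives the simplest proof available, but it leaves the
two deep layers in place. The later proofs of the no-poles theorem \cite{BR,BIK} each develop
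a structure theory of their own, as does the approach to wallcrossing through virtual cycles
in \cite{KLT}.

The purpose of this paper is to replace both deep layers by short direct arguments. The third
layer becomes Proposition~\ref{commutator}: in an explicit critical locus, the extensions of two
objects in the two possible orders are the attracting and repelling sets of one
$\IC^\times$-action, and a flip compares them. No Ext groups of quiver sheaves are needed.
The second layer becomes Lemma~\ref{nopoles}, an induction based on the fact that a Higgs sheaf
with a cyclic vector has no automorphisms. Apart from the construction results above, we use
only the definition of the Hall algebra, basic properties of Quot schemes, and the general
facts quoted in Appendix~\ref{app}.

Several ideas are borrowed. Regular elements and the form of Proposition~\ref{commutator} come
from Bridgeland's version \cite{Br1} of \cite{JS}. The potential in Lemma~\ref{chart} is the
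usual one on a shifted cotangent bundle \cite{JT}; related global charts appear in
\cite{KiMa,T}. Lemma~\ref{flip} is the local form of the identities of
\cite[Thm.~5.11]{JS}, and its proof is a variant of the blow-up argument given there; see
\cite{KS,Bu} for motivic versions. Identity \eqref{eq:cyclic} is modelled on Engel and Reineke
\cite[Lemm.~5.1]{ER}. Framed objects are commonly used to compute unframed invariants
recursively, as in \cite{JS} and \cite[Thm.~6.6]{KaMo}, but we have not seen them used to prove
the absence of poles in the motivic Hall algebra. Lemma~\ref{localization} is
\cite[Lemm.~3.1]{CDP}, where it is credited to Joyce; see also \cite{BF,LQ}. The use of the
Jacobian in positive genus is standard, cf.~\cite{KL}. All these statements are proved below.

\subsection{Wallcrossing formula}
Let $\delta_c\geq0$ be critical of type $\alpha\in\IZ_{\geq1}\times\IZ$. Choose
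$\delta_-<\delta_c<\delta_+$ so that $\delta_c$ is the only critical value of type $\alpha$ in
$[\delta_-,\delta_+]$. For $l\geq1$, denote by $\mathsf S^{(l)}_{\delta_c}(\alpha)$ the finite
set of sequences $(\alpha_1,\dots,\alpha_l)$ in $\IZ_{\geq1}\times\IZ$ with sum $\alpha$ and
\[
\mu(\alpha_1)=\dots=\mu(\alpha_{l-1})=\mu_{\delta_c}(\alpha_l)=\mu_{\delta_c}(\alpha).
\]
Let $H(\beta)$ be the generalized Donaldson--Thomas invariant of Higgs sheaves of type $\beta$,
recalled in \eqref{eq:H}, and set $\omega(\beta)=(-1)^{n(\beta)}n(\beta)H(\beta)$.

\begin{theo}[{\cite[Thm.~1.1]{CDP}}]\label{main}
$(i)$ If $\delta_c>0$, then
\begin{equation}\label{eq:wallA}
A^\bS_{\delta_+}(\alpha)-A^\bS_{\delta_-}(\alpha)=
\sum_{l\geq2}\frac{(-1)^{l-1}}{(l-1)!}\sum_{\mathsf S^{(l)}_{\delta_c}(\alpha)}
A^\bS_{\delta_-}(\alpha_l)\prod_{j=1}^{l-1}\omega(\alpha_j).
\end{equation}
$(ii)$ If $\delta_c=0$, the same formula holds after adding to its right hand side
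\begin{equation}\label{eq:wallB}
\sum_{l\geq1}\frac{(-1)^l}{l!}\sum_{\mathsf S^{(l)}_{0}(\alpha)}\ \prod_{j=1}^{l}\omega(\alpha_j).
\end{equation}
$(iii)$ If $g\geq1$, then $H(\beta)=0$ for all $\beta$, so the right hand side is zero in both
cases.
\end{theo}

\section{Stack Functions and Critical Loci}\label{stfct}

\subsection{Review of the Hall algebra}
Let $\mfm$ be the algebraic stack of ADHM quiver sheaves with $E$ locally free, and let $\nu$
be its Behrend function. The space of stack functions is
\[
\SF=K(\mathrm{St}/\mfm)\otimes_{\IZ[q]}\IQ(q),\qquad q=[\mathbb A^1],
\]
in the notation of \cite[Sect.~3]{Br1}. It is spanned by classes $[\mfx]=[\mfx\to\mfm]$ of
finite type stacks with affine stabilizers. Classes are additive over stratifications, and a
morphism over $\mfm$ which is an equivalence on $\IC$-points identifies them. Passing to an
affine bundle of rank $c$, or to a $\IC^\times$-torsor, multiplies a class by $q^c$, or by
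$q-1$.

The product $[\mfx_1]*[\mfx_2]$ is the class of the stack of exact sequences
$0\to\CE_1\to\CE\to\CE_2\to0$ with $\CE_i$ in $\mfx_i$, mapped to $\mfm$ by $\CE$. It is graded
by type, its unit is the zero object, and it is associative because both triple products
classify filtrations with three factors \cite[Thm.~5.2]{J2}, \cite[Sect.~4]{Br1}.

Call an element \emph{regular} if it can be written as $\sum c_i(q)[Y_i]$, where the $Y_i$ are
varieties and the $c_i$ have no pole at $q=1$. Let $\sR\subset\SF$ be the set of regular
elements. A stack with trivial stabilizers is stratified by varieties, so its class is regular.
Define
\[
I:\sR\to\IQ,\qquad I\Big(\sum c_i(q)[Y_i]\Big)=\sum c_i(1)\,\chi(Y_i,\nu),
\]
where $\chi(Y,\nu)$ is the Euler characteristic weighted by the pullback of $\nu$. To see that
$I$ is well defined, let $P(\mfx)\in\IQ(q^{1/2})$ be the virtual Poincar\'e function, with
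signs chosen so that $P(Y)=\chi(Y)$ at $q^{1/2}=1$. Then
$P^\nu[\mfx]=\sum_j jP(\mfx_{\nu=j})$ defines a linear map on all of $\SF$, and $I$ is its
value at $q^{1/2}=1$.

\subsection{ADHM quiver sheaves as critical points}
Fix a type $(\alpha,v)$ and an integer $m$, and let $N=\chi(E(m))$. Let $Q$ parameterize
bundles $E$ of type $\alpha$ such that $E(m)$ is globally generated and $H^1(E(m))=0$, together
with a basis of $H^0(E(m))$. This is a smooth open subset of a Quot scheme, and its tangent
spaces fit in exact sequences
\begin{equation}\label{eq:TQ}
0\to H^0(\lEnd E)\to\gl_N\to TQ\to H^1(\lEnd E)\to0 .
\end{equation}
Put
\[
W=\lHom(E\otimes M_1,E)\oplus\lHom(\CO_X^{\,v},E).
\]
Then $(\Phi_1,\psi)$ is a section of $W$ and $(\Phi_2,\phi)$ is a section of
$W^\vee\otimes K_X$. Choose an effective divisor $D$ with $H^1(W(D))=0$ at every point of $Q$.
The restriction map
\[
\partial:W^0=H^0(W(D))\longrightarrow W^1=H^0(W(D)|_D)
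\]
is a map of vector bundles on $Q$, with kernel $H^0(W)$ and cokernel $H^1(W)$ after any base
change. Let $U$ be the total space of $W^0\oplus(W^1)^\vee$, and define
\[
f:U\to\IC,\qquad f(E,s,\xi)=\langle\xi,\partial s\rangle .
\]
The variety $U$ is smooth, and $f$ is invariant under $G=GL_N\times GL_v$.

\begin{lemm}\label{chart}
The critical scheme $Z$ of $f$ parameterizes points $E$ of $Q$ together with data
$(\Phi_1,\Phi_2,\phi,\psi)$ on $(E,\IC^v)$ satisfying \eqref{eq:adhm}. In particular $[Z/G]$ is
open in $\mfm$, the pullback of $\nu$ to $Z$ is $(-1)^{N+v}\nu_Z$, and $f|_Z=0$.
\end{lemm}

{\it Proof.}
We test $df=0$ on points with values in an arbitrary affine scheme; cohomology and Serre duality
are taken relative to that scheme. The derivatives in $\xi$ and in $s$ vanish exactly when
\[
s=(\Phi_1,\psi)\in H^0(W),\qquad \xi=(\Phi_2,\phi)\in H^1(W)^\vee=H^0(W^\vee\otimes K_X).
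\]
Assume this, and differentiate along a tangent vector to $Q$ with image $a\in H^1(\lEnd E)$,
using local trivializations of $W^0,W^1$. The class of the derivative of $\partial s$ in
$H^1(W)$ is the obstruction to extending $s$ over the deformation $a$. Up to an overall sign this
is the cup product $([a,\Phi_1],a\psi)$. Its pairing with $\xi$ is
\[
\int_X\mathrm{tr}\big([a,\Phi_1]\Phi_2\big)+\mathrm{tr}(\phi a\psi)
=\int_X\mathrm{tr}\big(a\,([\Phi_1,\Phi_2]+\psi\phi)\big).
\]
Every $a$ occurs, by \eqref{eq:TQ}. By Serre duality the remaining equation is therefore
\eqref{eq:adhm}.

\hfill$\Box$

\begin{prop}\label{commutator}
One has $\sR*\sR\subset\sR$ and $[\sR,\sR]\subset(q-1)\sR$. If $a_i\in\sR$ has type
$(\alpha_i,v_i)$ for $i=1,2$, then
\begin{equation}\label{eq:comm}
I\Big(\frac{[a_1,a_2]}{q-1}\Big)=(-1)^kk\,I(a_1)I(a_2),\qquad
k=v_2\,n(\alpha_1)-v_1\,n(\alpha_2).
\end{equation}
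\end{prop}

{\it Proof.}
We may assume $a_i=[Y_i]$ with $Y_i$ a variety. Let $Z_1,Z_2$ and $Z\subset U$ be the critical
schemes for the two types and for their sum, all formed with one large $m$. After stratifying
$Y_i$ we can choose bases, and so lift $Y_i\to\mfm$ to $Z_i$. Let $\lambda:\IC^\times\to G$ have
weight $1$ on $\IC^{N_1},\IC^{v_1}$ and weight $0$ on $\IC^{N_2},\IC^{v_2}$. Direct sum embeds
$Z_1\times Z_2$ as an open and closed subscheme of the fixed locus $Z^\lambda$. Thus each point
$y=(\CE_1,\CE_2)$ of $Y=Y_1\times Y_2$ gives a fixed point $z_y\in Z$.

The weights of $\lambda$ on $T_{z_y}U=TQ\oplus W^0\oplus(W^1)^\vee$ lie in $\{0,\pm1\}$, maps
from the second summand to the first having weight $1$. Indicate the parts of weight $\pm1$ by
subscripts, and let $u_\pm=\dim(T_{z_y}U)_\pm$. By \eqref{eq:TQ} and Riemann--Roch,
\[
\begin{aligned}
u_+-u_-&=\big(\chi(W_+)-\chi((\lEnd E)_+)\big)-\big(\chi(W_-)-\chi((\lEnd E)_-)\big)\\
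&=\big(v_2n(\alpha_1)-r_1r_2\deg M_1\big)-\big(v_1n(\alpha_2)-r_1r_2\deg M_1\big)=k.
\end{aligned}
\]

Now consider the attracting and repelling schemes
\[
Z^\pm=\big\{(y,z)\in Y\times Z\ \big|\ \lim_{t\to0}\lambda(t)^{\pm1}z=z_y\big\}.
\]
A limit under a one-parameter subgroup is the associated graded object for the filtration
generated by the weight filtration of the bases (cf.~\cite[Lemm.~4.4.3]{HL}); the maps
$\Phi_i,\phi,\psi$ have a limit exactly when they preserve this filtration. Hence a point of
$Z^+$ over $y$ is an extension $0\to\CE_1\to\CE\to\CE_2\to0$ together with lifts of the given
bases of $H^0(E_2(m))$ and $V_2$. The lifts form an affine space of dimension
$c=N_1N_2+v_1v_2$. The same holds for $Z^-$ with the indices exchanged, so
\[
a_1*a_2=q^{-c}[Z^+],\qquad a_2*a_1=q^{-c}[Z^-].
\]
In particular $a_1*a_2\in\sR$. Since the nonzero weights are $\pm1$, the action on
$Z^\pm\setminus Y$ is free. The map to $\mfm$ descends to the quotient $\IP Z^\pm$, and
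$[Z^\pm]=[Y]+(q-1)[\IP Z^\pm]$. Therefore
\[
[a_1,a_2]=(q-1)\,q^{-c}\big([\IP Z^+]-[\IP Z^-]\big).
\]
Finally, Lemma~\ref{flip}$(ii)$ and then Lemma~\ref{flip}$(i)$ give, for the fibers over $y$,
\[
\chi(\IP Z^+_y,\nu)-\chi(\IP Z^-_y,\nu)=k\,\nu(\CE_1\oplus\CE_2)=(-1)^kk\,\nu(\CE_1)\nu(\CE_2).
\]
Here we used that the exponent $N+v$ in Lemma~\ref{chart} is additive. Integration over $Y$
yields \eqref{eq:comm}.

\hfill$\Box$

\subsection{Stack function identities}\label{identities}
Fix $\delta_c\geq0$ and $\mu\in\IR$, and set $\theta(\CE)=e+\delta_cv-\mu r$. Let $\CC$ be the
category of ADHM quiver sheaves with $\theta=0$ all of whose subobjects have $\theta\leq0$.
Since $\theta$ is additive, $\CC$ is closed under kernels, cokernels and extensions. Its objects
are locally free, because nonzero torsion would be a subobject with $\theta>0$. So they have
length at most $r+v$ in $\CC$. The objects with $v=0$ form the category $\CB$ of semistable Higgs
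sheaves of slope $\mu$.

We work with formal series in the rank. Let $\mfh=1+\sum_{r\geq1}\mfh_r$ be the class of the
stack of objects of $\CB$, and put
\[
\mfg=\log\mfh=\sum_{r\geq1}\mfg_r .
\]
Let $\mfd_+$ be the class of the stack of objects of $\CC$ with $v=1$ and no nonzero quotient in
$\CB$. Define $\mfd_-$ in the same way, with subobjects in place of quotients.

\begin{lemm}\label{conjugation}
$(i)$ If $\gamma$ has positive rank and $\mu_{\delta_c}(\gamma)=\mu$, then the component
$\mfd_\pm(\gamma)$ of type $(\gamma,1)$ is the class of the stack of
$(\delta_c\pm\eta)$-semistable objects, for small $\eta>0$. The rank zero component of $\mfd_\pm$
is zero if $\delta_c>0$. If $\delta_c=0$, it is the class $[B\IC^\times]$ of the object with
$E=0$, $V=\IC$.

$(ii)$ One has $\mfd_+=\exp(\mathrm{ad}\,\mfg)\,\mfd_-$.
\end{lemm}

{\it Proof.}
$(i)$ If $\gamma$ has rank $r$, inequality \eqref{eq:stab} at $\delta_c\pm\eta$ reads
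$\theta(\CE')\pm\eta(v'-r'/r)\leq0$. For $r'\leq r$ and $v'\leq1$ the nonzero values of $\theta$
are bounded away from $0$. So for small $\eta$ semistability means that $\CE\in\CC$ and that
$\pm(v'-r'/r)\leq0$ for all subobjects in $\CC$. The upper sign excludes exactly the proper
subobjects with $v'=1$, and the lower sign the nonzero subobjects with $v'=0$. In rank zero the
only candidate has $E=0$, $V=\IC$ and $\theta=\delta_c$.

$(ii)$ An object of $\CC$ with $v=1$ has a largest subobject in $\CB$. This is the only
subobject in $\CB$ whose quotient is counted by $\mfd_-$. Dually, the object has a smallest
subobject in $\CC$ with $v=1$, and this is the only subobject counted by $\mfd_+$. Hence
$\mfh*\mfd_-$ and $\mfd_+*\mfh$ both equal the class of all objects of $\CC$ with $v=1$. Thus
$\mfd_+=e^{\mfg}*\mfd_-*e^{-\mfg}$.

\hfill$\Box$

\begin{lemm}\label{nopoles}
The element $(q-1)\mfg_r$ is regular for every $r\geq1$.
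\end{lemm}

{\it Proof.}
Fix $x\in X$. Let $\sigma$ be the automorphism of $\SF$ which multiplies elements of rank $r$ by
$q^r$. Then $\sigma(\mfh)$ is the class of the stack of pairs $(\CE,s)$ with $\CE\in\CB$ and $s$
a vector in the fiber $E|_x$. The functor $\CE\mapsto E|_x$ is exact on $\CB$, so $\CE$ has a
smallest subobject in $\CB$ whose fiber contains $s$. Call the pair \emph{cyclic} if this
subobject is $\CE$, and let $\mfp$ be the class of the constructible locus of cyclic pairs.
Every pair contains a unique cyclic pair with the same vector, so
\begin{equation}\label{eq:cyclic}
\sigma(\mfh)=\mfp*\mfh .
\end{equation}
An automorphism $\tau$ of a cyclic pair is trivial, because $\ker(\tau-1)$ lies in $\CB$ and its
fiber contains $s$. Hence every $\mfp_r$ is regular.

Put $\mfa=\sigma(\mfg)-\mfg$, so that $\mfa_r=(q^r-1)\mfg_r$, and consider the operator
\[
\Delta(b)=\sigma(\mfg)*b-b*\mfg=\sum_{i\geq1}\Delta_i(b),\qquad
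\Delta_i(b)=\mfa_i*b+[\mfg_i,b].
\]
Left and right multiplications commute, so \eqref{eq:cyclic} says that
$\mfp=e^{\sigma(\mfg)}*e^{-\mfg}=e^\Delta(1)$. In rank $r$ this reads
\[
\mfp_r=\mfa_r+\sum_{l\geq2}\frac1{l!}\sum_{i_1+\dots+i_l=r}\Delta_{i_1}\cdots\Delta_{i_l}(1).
\]
Suppose that $(q-1)\mfg_i\in\sR$ for all $i<r$. By Proposition~\ref{commutator}, each $\Delta_i$
with $i<r$ then preserves $\sR$. Hence $\mfa_r\in\sR$. Since $(q-1)/(q^r-1)$ has no pole at
$q=1$, it follows that $(q-1)\mfg_r\in\sR$.

\hfill$\Box$

\section{Wallcrossing Formulas}\label{wall}

\subsection{ADHM invariants as weighted Euler characteristics}

\begin{lemm}\label{localization}
If $\delta$ is noncritical of type $\alpha$ and $\sM=\sM_\delta(\alpha)$, then
$A^\bS_\delta(\alpha)=\chi(\sM,\nu_\sM)$.
\end{lemm}

{\it Proof.}
For $y\in F=\sM^\bS$, let $T_y^{\rm mov}$ be the moving part of $T_y\sM$, and let $d(y)$ be its
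dimension. By symmetry of the obstruction theory,
$N^{vir}|_y=T^{\rm mov}_y-(T_y^{\rm mov})^\vee$. Its Euler class is $(-1)^{d(y)}$, and this sign
is therefore locally constant. As $[F]^{vir}$ is a zero-cycle, (B2) gives
$A_\delta^\bS(\alpha)=\chi(F,(-1)^{d}\nu_F)$. Nontrivial $\bS$-orbits have Euler characteristic
zero, so it remains to show that
\begin{equation}\label{eq:sign}
\nu_\sM(y)=(-1)^{d(y)}\nu_F(y).
\end{equation}

By Lemma~\ref{chart}, for large $m$ an open subset of $Z$ is a principal $GL_N$-bundle over
$\sM$. Scaling the first summand of $W$ lifts the action of $\bS$ to $U$, preserving $f$. Choose
$z\in Z$ over $y$. Its stabilizer in $\bS\times GL_N$ projects isomorphically to $\bS$, and we
let $\bS$ act on $U$ through this stabilizer. Near $z$ the maps $Z\to\sM$ and $Z^\bS\to F$ are
smooth, with relative tangent spaces $\gl_N$ and $\gl_N^\bS$. The representations $\gl_N$ and
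$T_zU/T_zZ$ are self-dual, by the trace form and by the Hessian of $f$, so their moving parts have
even dimension. Thus the two relative dimensions have the same parity, and the moving part of
$T_zU$ has dimension $d(y)$ modulo $2$. Now \eqref{eq:sign} follows from (B1) and
Lemma~\ref{flip}$(i)$.

\hfill$\Box$

\subsection{Higgs invariants and wallcrossing}
For $\beta=(r,e)$ with $r\geq1$, write $\mfg(\beta)$ for the element $\mfg_r$ formed with
$\mu=\mu(\beta)$. By Lemma~\ref{nopoles} we may set
\begin{equation}\label{eq:H}
H(\beta)=-I\big((q-1)\mfg(\beta)\big)=-\lim_{q^{1/2}\to1}(q-1)P^\nu(\mfg(\beta)).
\end{equation}
This is the invariant of \cite{JS,CDP}, in the form used in \cite[Sect.~6]{Br2}. Indeed, the
original recipe rewrites $\mfg(\beta)$ as $\sum c_i\,[Y_i\times B\IC^\times]$, with coefficients
regular at $q^{1/2}=1$, by relations which preserve $P^\nu$ \cite[Sect.~6]{Jm}. It then returns
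$-\sum c_i(1)\chi(Y_i,\nu)$, which is the limit in \eqref{eq:H}.

\medskip
{\it Proof of Theorem \ref{main}.}
Apply Section~\ref{identities} with $\mu=\mu_{\delta_c}(\alpha)$. For $\gamma$ of positive rank
with $\mu_{\delta_c}(\gamma)=\mu$, write $A_\pm(\gamma)=A^\bS_{\delta_c\pm\eta}(\gamma)$ with
$\eta>0$ small. If $\delta_c=0$, set also $A_\pm(0)=1$. By Lemma~\ref{conjugation}$(i)$, the
$\IC^\times$-torsor of bases of $V$ over the stack defining $\mfd_\pm(\gamma)$ is
$\sM_{\delta_c\pm\eta}(\gamma)$, or a point if $\gamma=0$. So $(q-1)\mfd_\pm(\gamma)$ is regular,
and (B1) and Lemma~\ref{localization} give
\[
I\big((q-1)\mfd_\pm(\gamma)\big)=-A_\pm(\gamma).
\]
If $b$ is regular with $v=1$, then Lemma~\ref{nopoles} and Proposition~\ref{commutator} show that
$[\mfg(\beta),b]$ is regular and that
\[
I\big([\mfg(\beta),b]\big)=-\omega(\beta)\,I(b).
\]
Multiply the identity of Lemma~\ref{conjugation}$(ii)$ by $q-1$, take its component of type
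$(\alpha,1)$, and apply $I$. The result is
\begin{equation}\label{eq:final}
A_+(\alpha)=\sum_{l\geq0}\frac{(-1)^l}{l!}
\sum_{\substack{\beta_1+\dots+\beta_l+\gamma=\alpha\\ \mu(\beta_1)=\dots=\mu(\beta_l)=\mu}}
A_-(\gamma)\prod_{j=1}^l\omega(\beta_j).
\end{equation}
The term $l=0$ is $A_-(\alpha)$. The other terms with $\gamma$ of positive rank make up the right
hand side of \eqref{eq:wallA}. The terms with $\gamma=0$ occur only for $\delta_c=0$, and make up
\eqref{eq:wallB}.

This proves $(i)$ and $(ii)$ for $\delta_\pm$ close to $\delta_c$. They follow for the given
$\delta_\pm$ because $[\delta_-,\delta_c)$ contains no critical value for any $\gamma$ of positive
rank in \eqref{eq:final}. To check this, let $\gamma$ have rank $r_\gamma$ and write
$\alpha-\gamma=(s,s\mu)$. If $r'\mu_{\delta'}(\gamma)\in\IZ$ with $0<r'<r_\gamma$ and
$\delta'<\delta_c$, define $\delta''$ by
\[
\frac{r'+s}{r_\gamma+s}\,(\delta''-\delta_c)=\frac{r'}{r_\gamma}\,(\delta'-\delta_c).
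\]
Then $\delta'\leq\delta''<\delta_c$ and $(r'+s)\mu_{\delta''}(\alpha)\in\IZ$, which forces
$\delta'<\delta_-$.

For $(iii)$, let $\beta=(r,e)$. For $L\in\mathrm{Pic}^e(X)$, let $\kappa(L)$ be the value of $I$
on the restriction of $(q-1)\mfg(\beta)$ to the locus $\det E\simeq L$. Since $(q-1)\mfg(\beta)$
is a combination of varieties, $\kappa$ is constructible and
$H(\beta)=-\chi(\mathrm{Pic}^e(X),\kappa)$. Tensoring with a line bundle $L_0$ of degree zero is
an automorphism of the stack of Higgs sheaves. It preserves $\nu$, semistability and exact
sequences, hence also $\mfg(\beta)$. So $\kappa(L\otimes L_0^r)=\kappa(L)$, and $\kappa$ is
constant because the Jacobian is divisible. If $g\geq1$ then $\chi(\mathrm{Pic}^e(X))=0$, and
therefore $H(\beta)=0$.

\hfill$\Box$

\appendix
\section{Behrend Functions and Circle Actions}\label{app}

We use the following general facts. For the first three see \cite{Be}, for the last see
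\cite{V}; they are also reviewed in \cite[Sect.~4]{JS}.
\begin{itemize}
\item[(B1)] Behrend functions are multiplicative on products. If $p:Y\to Y'$ is smooth of
relative dimension $d$, then $\nu_Y=(-1)^dp^*\nu_{Y'}$. This rule defines them on algebraic
stacks.
\item[(B2)] For a projective scheme $Y$ with a symmetric obstruction theory,
$\deg[Y]^{vir}=\chi(Y,\nu_Y)$.
\item[(B3)] Let $Z\subset f^{-1}(0)$ be the critical scheme of a function $f$ on a smooth variety
$U$, and let $MF_f(z)$ be the Milnor fiber at $z\in f^{-1}(0)$. The function
$\van_f(1_U)(z)=1-\chi(MF_f(z))$ equals $(-1)^{\dim U}\nu_Z$ on $Z$, and is zero off $Z$.
\item[(B4)] For a holomorphic function $f$ on any complex space, $\van_f$ extends to a linear
operator from constructible functions to constructible functions on $f^{-1}(0)$. It commutes with
proper pushforward and with smooth pullback.
\end{itemize}

\begin{lemm}\label{flip}
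In the situation of {\rm(B3)}, let $\IC^\times$ act on $U$, preserving $f$ and fixing $z\in Z$.
Write $T=T_zU=T_0\oplus T_+\oplus T_-$ according to the sign of the weights, and put
$u_\pm=\dim T_\pm$.

$(i)$ One has $\nu_Z(z)=(-1)^{u_++u_-}\,\nu_{Z^{\IC^\times}}(z)$.

$(ii)$ Suppose that all weights lie in $\{0,\pm1\}$. Let $\IP Z_z^\pm$ be the quotient by
$\IC^\times$ of the set of $z'\in Z\setminus\{z\}$ with $\lim_{t\to0}t^{\pm1}z'=z$. Then
\[
\chi(\IP Z^+_z,\nu_Z)-\chi(\IP Z^-_z,\nu_Z)=(u_+-u_-)\,\nu_Z(z).
\]
\end{lemm}

{\it Proof.}
The point $z$ has an invariant affine neighborhood \cite{Su}. By Luna's slice theorem \cite{Lu},
an invariant analytic neighborhood of $z$ is equivariantly isomorphic to the preimage in $T$ of a
neighborhood of the origin in $T/\!/\IC^\times$. We work over this neighborhood, to which $f$
descends. The points flowing to $z$ are those of $T_\pm$.

$(i)$ The unit circle acts on $MF_f(0)$, formed in an invariant ball, and its fixed locus is the
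Milnor fiber of $f|_{T_0}$. The two have the same Euler characteristic, so
\begin{equation}\label{eq:circle}
\van_f(1_T)(0)=\van_f(1_{T_0})(0).
\end{equation}
By invariance the derivatives of $f$ in the directions $T_\pm$ vanish on $T_0$. Hence
$Z^{\IC^\times}$ is the critical scheme of $f|_{T_0}$, and the claim follows from (B3).

$(ii)$ The quotient map is $(a_0,a_+,a_-)\mapsto(a_0,a_+\otimes a_-)$. The induced maps
\[
p_\pm:\{a_\pm\neq0\}/\IC^\times\longrightarrow T/\!/\IC^\times
\]
are proper. Their fibers are $\IP T_\pm$ over $T_0$, and single points elsewhere. Therefore
\[
p_{+*}1-p_{-*}1=(u_+-u_-)\,1_{T_0}.
\]
Apply $\van_f$ and evaluate at the origin. By (B4) and \eqref{eq:circle},
\[
\chi\big(\IP T_+,\van_f(1_T)\big)-\chi\big(\IP T_-,\van_f(1_T)\big)=(u_+-u_-)\,\van_f(1_T)(0).
\]
By (B3) this is the required formula.

\hfill$\Box$

\end{document}
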